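# A short proof of the isometric rigidity of Wasserstein spaces over Euclidean spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gehér, Hrušková, Titkos and Virosztek proved that every isometry of the quadratic Wasserstein space over the unit sphere, with the Euclidean distance, is induced by an isometry of the sphere. We give a one-page proof. By the Cauchy–Schwarz inequality, the metric $W_2$ determines the function $a\mapsto\int|y-a|\,d\nu(y)$, and the corners of this function are the atoms of $\nu$. The proof also works in infinite dimensions. A short supplement treats all other exponents $p\ge1$.

## 1. Introduction

Let $S$ be the unit sphere of $\mathbb R^{n+1}$ with the distance $|x-y|$, and let $\mathcal P(S)$ be the set of Borel probability measures on $S$. For $1\le p<\infty$, the Wasserstein metric on $\mathcal P(S)$ is defined by
$$
W_p^p(\mu,\nu)=\inf_\pi\int|x-y|^p\,d\pi(x,y).
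$$
Here $\pi$ runs over the couplings of $\mu$ and $\nu$, that is, the probability measures on $S\times S$ with marginals $\mu$ and $\nu$. An *isometry* is a distance-preserving bijection, and $\psi_\#$ denotes push-forward by $\psi$.

**Theorem 1** (Gehér, Hrušková, Titkos, Virosztek [2, Theorem 1.1]). *For every $n$ and every isometry $\Psi$ of $(\mathcal P(S),W_2)$, there is an isometry $\psi$ of $S$ such that $\Psi=\psi_\#$.*

### Previous work

This property is called *isometric rigidity*. Kloeckner [5] showed that it fails for $W_2$ over $\mathbb R^{n+1}$. Virosztek [10] showed that isometries of $(\mathcal P(S),W_p)$ preserve the set of Dirac measures, and asked whether these spaces are rigid. The known answers are as follows.

- The case $p=2$ is Theorem 1.
- The case $p=1$ follows from a theorem of Gehér, Titkos and Virosztek on spaces with a strict triangle inequality [3, Theorem 4.6].
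- The case of the circle with $1\le p<2$ is [2, Theorem 3.1].

The authors of [2] expected rigidity in the remaining cases too.

For the sphere with its *geodesic* distance, rigidity is due to Santos-Rodríguez [7] and to Gehér, Titkos and Virosztek [4]. More recently, Lenze [6] settled the case $p=2$ for Riemannian manifolds with their geodesic distance. Balogh, Ströher, Titkos and Virosztek [1] proved rigidity over generic compact metric spaces, and Ströher [8] treated compact subsets of the line. These results do not contain Theorem 1, and the proof in [2] is the only earlier one I know.

That proof uses three preparatory propositions and has six steps:

1. Reduce to an isometry that fixes all Dirac measures.
2. Show that it preserves barycentres.
3. Show that it preserves the class of two-point measures, using Kloeckner's characterisation of orthogonal supports.
4. Show that it fixes these measures, by analysing their translates.
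5. Recover the masses of antipodal pairs from the masses of great subspheres, using a lemma from [3].
6. Separate antipodal points, using displacement interpolations projected to the sphere.

### What is new

We keep the first step and replace the other five by two short computations. The first is the identity
$$
\max_{\mu\in\mathcal P(S)}\Big[W_2^2(\mu,\delta_a)-W_2^2(\mu,\nu)\Big]=2\,U_\nu(a),
\qquad\text{where}\quad U_\nu(a):=\int|y-a|\,d\nu(y).
\tag{1}
$$
The second recovers $\nu(\{a\})$ from a second difference of $U_\nu$.

The obstacle identified in [2] is that the quadratic potential $a\mapsto W_2^2(\nu,\delta_a)$ does not determine $\nu$. For this reason the method of potentials was set aside there. The new observation is that an isometry for $W_2$ which fixes the Dirac measures must also preserve the *first-order* potential $U_\nu$, and to this potential the method does apply.

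Both computations have antecedents. Recovering atoms from finite differences of a potential is the method of [3, 4]. Identity (1) is equivalent to a special case of the mean squared error minimisation in the proof of [2, Proposition 4.2]. That paper uses the *minimiser*, which is useful only after Steps 2–5 have shown that the isometry fixes it. We use the optimal *value*, which is invariant from the start.

Both computations are proved in full below. We use no result from the rigidity literature, and the proof of Theorem 1 needs neither the gluing lemma nor the existence of optimal couplings.

Section 3, which is not needed for Theorem 1, extends the result to every $p\ge1$ and to spheres of separable Hilbert spaces.

## 2. Proof of Theorem 1

We use two elementary facts. First, the only coupling of $\mu$ and $\delta_a$ is the product measure, so
$$W_2^2(\mu,\delta_a)=\int|x-a|^2\,d\mu(x).$$
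Second, finitely supported measures are dense in $\mathcal P(S)$: sending each point to a nearest point of a finite $\varepsilon$-net moves a measure by at most $\varepsilon$.

### Step 1. Reduction to an isometry fixing the Dirac measures

This step is standard [10]. We have $|x-y|\le2$ on $S\times S$, with equality only if $x=-y$. If $W_2(\mu,\nu)=2$, testing with the product coupling shows that $x=-y$ for $\mu\otimes\nu$-almost every $(x,y)$. By Fubini's theorem, $\mu=\delta_{-y}$ for some $y$. Conversely, $W_2(\delta_x,\delta_{-x})=2$. So the Dirac measures are exactly the measures at distance $2$ from some measure, and $\Psi$ permutes them.

Write $\Psi(\delta_x)=\delta_{\psi(x)}$. Since $W_2(\delta_x,\delta_y)=|x-y|$, the bijection $\psi$ is an isometry of $S$. Hence $\Phi=(\psi^{-1})_\#\circ\Psi$ is an isometry fixing every Dirac measure. It remains to show that $\Phi$ is the identity.

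For the two-point sphere this is immediate from $W_2^2(\nu,\delta_{-a})=4\nu(\{a\})$, so assume $n\ge1$.

### Step 2. The isometry $\Phi$ preserves $U_\nu$

We first prove (1). Fix $a\in S$ and $\nu\in\mathcal P(S)$. For any $\mu\in\mathcal P(S)$ and any coupling $\pi$ of $\mu$ and $\nu$, expanding the squares and using $|x|=|y|=|a|=1$ gives
$$
W_2^2(\mu,\delta_a)-\int|x-y|^2\,d\pi(x,y)
=2\int\langle x,\,y-a\rangle\,d\pi(x,y)\le 2\,U_\nu(a).
\tag{2}
$$
Define the Borel map $T\colon S\to S$ by $T(y)=(y-a)/|y-a|$ for $y\ne a$, and $T(a)=a$. Then $\langle T(y),y-a\rangle=|y-a|$ for all $y$. So equality holds in (2) for $\mu=T_\#\nu$ and $\pi=(T,\mathrm{id})_\#\nu$. Taking the supremum in (2), first over $\pi$ and then over $\mu$, proves (1).

Since $\Phi$ is surjective, preserves distances and fixes $\delta_a$, identity (1) yields
$$
\begin{aligned}
2\,U_{\Phi(\nu)}(a)
&=\max_\mu\Big[W_2^2(\Phi(\mu),\delta_a)-W_2^2(\Phi(\mu),\Phi(\nu))\Big]\\
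&=\max_\mu\Big[W_2^2(\mu,\delta_a)-W_2^2(\mu,\nu)\Big]=2\,U_\nu(a).
\end{aligned}
$$

### Step 3. The function $U_\nu$ determines the atoms of $\nu$

Fix $a\in S$ and a unit vector $v\perp a$, and put $a_t=a\cos t+v\sin t\in S$. For $0<t<1$, let
$$
q_t(y)=\frac{|y-a_t|+|y-a_{-t}|-2|y-a|}{2t}.
$$
Since $|a_{\pm t}-a|=2\sin(t/2)\le t$, the triangle inequality gives $|q_t|\le1$.

Now let $t\downarrow0$. If $y\neq a$, the function $s\mapsto|y-a_s|$ is differentiable at $0$, so $q_t(y)\to0$. At $y=a$ we have $q_t(a)=2\sin(t/2)/t\to1$. By dominated convergence, every $\nu\in\mathcal P(S)$ satisfies
$$
\nu(\{a\})=\lim_{t\downarrow0}\int q_t\,d\nu
=\lim_{t\downarrow0}\frac{U_\nu(a_t)+U_\nu(a_{-t})-2U_\nu(a)}{2t}.
$$

### Conclusion

By Steps 2 and 3, $\Phi(\nu)(\{a\})=\nu(\{a\})$ for all $\nu$ and all $a$. If $\nu$ is finitely supported, its atoms have total mass $1$, so $\Phi(\nu)=\nu$. Such measures are dense and $\Phi$ is continuous. Therefore $\Phi$ is the identity, and $\Psi=\psi_\#$. $\qquad\blacksquare$

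## 3. Supplement: all exponents and Hilbert spheres

**Theorem 2.** *Let $S$ be the unit sphere of a nonzero separable real Hilbert space, with the norm distance, and let $1\le p<\infty$. Then every isometry of $(\mathcal P(S),W_p)$ equals $\psi_\#$ for some isometry $\psi$ of $S$.*

Here we use two textbook facts about $W_p$ over a complete separable metric space. The infimum defining $W_p$ is attained [9, Theorem 4.1], and finitely supported measures are dense [9, Theorem 6.18].

*Proof.* Section 2 used finite dimension only to justify the density of finitely supported measures. It therefore proves the case $p=2$.

Let $p\neq2$. The reduction in Step 1 applies unchanged, so consider an isometry $\Phi$ fixing every Dirac measure. As above, it suffices to show that $\Phi(\mu)(\{a\})=\mu(\{a\})$ for all $\mu$ and $a$. Fix $a\in S$ and put
$$\nu_t=t\delta_a+(1-t)\delta_{-a},\qquad 0\le t\le1.$$

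*The isometry $\Phi$ fixes each $\nu_t$.* For $y\in S$ set $s=|y-a|^2/4$, so that $|y+a|^2/4=1-s$. Then
$$
|y-a|^p+|y+a|^p-2^p=2^p\big(s^{p/2}+(1-s)^{p/2}-1\big).
$$
This vanishes at $y=\pm a$. At every other point it is positive if $p<2$ and negative if $p>2$. Hence a measure $\nu$ is concentrated on $\{a,-a\}$ if and only if
$$W_p^p(\nu,\delta_a)+W_p^p(\nu,\delta_{-a})=2^p.$$
Among such measures, $\nu_t$ is singled out by $W_p^p(\nu_t,\delta_{-a})=2^pt$. Both conditions are preserved by $\Phi$, so $\Phi(\nu_t)=\nu_t$.

*The measures $\nu_t$ detect the atom at $a$.* We claim that
$$
\mu(\{a\})\ge t
\quad\Longleftrightarrow\quad
W_p^p(\mu,\delta_{-a})-W_p^p(\mu,\nu_t)=2^pt.
\tag{3}
$$
Indeed, every coupling $\pi$ of $\mu$ and $\nu_t$ satisfies
$$
W_p^p(\mu,\delta_{-a})-\int|x-y|^p\,d\pi
=\int_{S\times\{a\}}\big(|x+a|^p-|x-a|^p\big)\,d\pi\le2^pt.
$$
The last integrand equals $2^p$ only at $x=a$, so equality holds if and only if $\pi(\{(a,a)\})=t$.

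If the right side of (3) holds, an optimal coupling gives equality, and hence $\mu(\{a\})\ge t$. Conversely, if $\mu(\{a\})\ge t$, then
$$\pi=t\delta_{(a,a)}+(\mu-t\delta_a)\otimes\delta_{-a}$$
is a coupling that gives equality, so the right side of (3) holds. This proves (3).

Since $\Phi$ fixes $\delta_{-a}$ and $\nu_t$, the right side of (3) holds for $\mu$ if and only if it holds for $\Phi(\mu)$. As $t\in[0,1]$ is arbitrary, $\Phi(\mu)(\{a\})=\mu(\{a\})$. $\qquad\blacksquare$

## References

[1] Z. M. Balogh, E. Ströher, T. Titkos, D. Virosztek, *A generic $p$-Wasserstein space is isometrically rigid*, arXiv:2611.19372 (2026).

[2] Gy. P. Gehér, A. Hrušková, T. Titkos, D. Virosztek, *Isometric rigidity of Wasserstein spaces over Euclidean spheres*, arXiv:2308.05065 (2023).

[3] Gy. P. Gehér, T. Titkos, D. Virosztek, *The isometry group of Wasserstein spaces: the Hilbertian case*, J. London Math. Soc. 106 (2022), 3865–3894.

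[4] Gy. P. Gehér, T. Titkos, D. Virosztek, *Isometric rigidity of Wasserstein tori and spheres*, Mathematika 69 (2023), 20–32.

[5] B. Kloeckner, *A geometric study of Wasserstein spaces: Euclidean spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 297–323.

[6] D. Lenze, *Rigidity of Wasserstein spaces over Riemannian manifolds*, arXiv:2606.21986 (2026).

[7] J. Santos-Rodríguez, *Isometric rigidity of compact Wasserstein spaces*, arXiv:2102.08725 (2021).

[8] E. Ströher, *Variation of curves and rigidity of Wasserstein spaces*, arXiv:2612.09885 (2026).

[9] C. Villani, *Optimal Transport: Old and New*, Grundlehren der mathematischen Wissenschaften 338, Springer, 2009.

[10] D. Virosztek, *Maps on probability measures preserving certain distances — a survey and some new results*, arXiv:1802.03305 (2018).
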